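# On the Jacobians of homeomorphisms in the second order Sobolev classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We begin by proving that the Jacobian of a homeomorphism of the class $W^{2,1}_{\rm loc}$, or with gradient of bounded variation, cannot vanish a.e. Next, using the Sard property on two-dimensional surfaces, we show that the Jacobian of a homeomorphism in $W^{2,q}_{\rm loc}$, $q>2$, cannot change sign, whatever the dimension. Our examples show that for $n\ge6$ it can change sign when $1\le q<\min\{2,\frac12[n/2]\}$, and this bound cannot be increased. These results answer two questions of Hencl, the second one for all exponents except the critical one. In particular, the Ball–Evans approximation fails in $W^{2,q}$ for these $n$ and $q$.

**Contents**

1. Introduction
2. Preliminaries
3. On mappings with zero Jacobian
4. The Sard property on surfaces and the sign of the Jacobian
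5. On shrinking families
6. Shears and approximation by homeomorphisms
7. Some examples

## 1. Introduction

Restriction to surfaces is a basic way to turn integrability of derivatives into geometric information. Kovtonyuk, Ryazanov, Salimov and Sevost'yanov [KRSS] applied Calderon's oscillation estimate on almost every surface of a family and obtained there the Lusin and Sard properties, which may fail in the ambient space. They proved sharpness by means of shears $(x,y)\mapsto(x,y+\kappa(x))$. Here we apply this idea to the *derivative* of a mapping, on two-dimensional surfaces adapted to its level sets. Our examples are again built from shears.

Throughout, $\Omega$ is a domain in $\mathbb R^n$, $n\ge2$, and
$$k=[n/2],\qquad q_n=\min\{2,\ k/2\}.$$
A **homeomorphism** $f:\Omega\to\mathbb R^n$ is a continuous injection. Its Jacobian $J_f=\det Df$ **changes sign** if both $\{J_f>0\}$ and $\{J_f<0\}$ have positive measure.

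Recall the situation in the first order classes. Hajłasz asked in 2001 whether the Jacobian of a Sobolev homeomorphism can change sign. Hencl and Malý [HM] proved by linking numbers that it cannot in $W^{1,p}$ if $p>k$ or $n\le3$; see also [GH] and [Pe]. It can if $p<k$, see [HV], [CHT] and [CDH]. Moreover, for each $p<n$ there are homeomorphisms in $W^{1,p}$ with $J_f=0$ a.e., see [He1] and also [LM].

Second gradient models of elasticity lead to the same questions in $W^{2,q}$. They are Open problems 13 and 12 of the survey [He2]:

* Is there a homeomorphism in $W^{2,q}$, $n\ge3$, $1\le q<n/2$, or with $Df\in BV$, such that $J_f=0$ a.e.?
* Can the Jacobian of a homeomorphism in $W^{2,q}$ change sign if $n\ge6$ and $1\le q\le k/2$?

The Sobolev embedding and [HM] exclude a change of sign for $q>nk/(n+k)$. It is suggested in [He2] that linking numbers should also cover $q>k/2$. Both bounds grow linearly with $n$. It turns out that the true threshold is bounded.

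**Theorem 1.1.** *If $f:\Omega\to\mathbb R^n$ is a homeomorphism in $W^{1,1}_{\rm loc}$ with $Df\in BV_{\rm loc}$, then $\{J_f\ne0\}$ meets every ball in $\Omega$ in a set of positive measure.*

**Theorem 1.2.** *Let $n\ge6$.*

*(a) If $q>q_n$, the Jacobian of a homeomorphism in $W^{2,q}_{\rm loc}(\Omega)$ does not change sign.*

*(b) If $1\le q<q_n$, there is a homeomorphism in $W^{2,q}((-1,1)^n)$ whose Jacobian changes sign.*

Thus the critical exponent is $3/2$ for $n=6,7$ and $2$ for all $n\ge8$. We do not decide the case $q=q_n$. For $n\le5$ the sign does not change for any $q\ge1$, see Proposition 4.1.

Several tools have known prototypes. We use truncation by the maximal function, see [AF] and, for higher orders, [BHS]. Section 5 develops the shrinking technique of [Be] and [BPV]. Section 6 uses Klee's trick [Kl], unknotting in the trivial range as in [BK], and Stallings' stretching between dual skeleta [St]. A shear along a suitably chosen direction is also at the base of the example in [HV].

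## 2. Preliminaries

The first statement is the slicing principle, cf. Section 2 of [KRSS], combined with Morrey's embedding.

**Proposition 2.1.** *Let $v\in W^{1,q}_{\rm loc}(\Omega)$, $q>2$. On a.e. two-dimensional plane of a given direction, $v$ belongs to $W^{1,q}_{\rm loc}$ and has a continuous representative.*

We need the Sard property in the form given by De Pascale [DP].

**Proposition 2.2.** *A real function of the class $W^{2,q}_{\rm loc}$, $q>2$, in a plane domain maps its critical set onto a set of length zero.*

**Corollary 2.1.** *Let $R$ be an open rectangle in the plane and let $h\in W^{2,q}_{\rm loc}(R,\mathbb R^n)$, $q>2$, be injective. Then no relatively closed subset of $\{Dh=0\}$ separates $R$.*

Indeed, every component of $h$ is constant on each connected subset of $\{Dh=0\}$. Hence this set is totally disconnected, and so zero-dimensional. Such sets do not separate plane domains, see [HW].

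Let $Mv$ denote the centered maximal function of $|v|$, and let $\mathcal H^{n-1}_\infty$ be the Hausdorff content.

**Proposition 2.3.**

*(a) If $u\in W^{1,1}(\mathbb R^n)$ is continuous, then $u$ is $C\delta$-Lipschitz on $\{MDu\le\delta\}$.*

*(b) If $v\in BV(\mathbb R^n)$, then $\mathcal H^{n-1}_\infty(E)\le C\delta^{-1}|Dv|(\mathbb R^n)$ for every compact $E\subset\{Mv>\delta\}$.*

*(c) If $v\in W^{1,q}(\mathbb R^n)$, $q>1$, then $Mv\in W^{1,q}(\mathbb R^n)$, and $Mv$ itself is locally absolutely continuous on a.e. coordinate line.*

For (a) see [AF]. For (b) in $W^{1,1}$ see [Ad]; the case of $BV$ follows by mollification. For (c) see [Ki]; note that each average of $|v|$ over balls of a fixed radius is a $C^1$ function whose gradient is bounded by $MDv$.

Diffeomorphisms are of class $C^\infty$. We fix an even smooth function $\chi:\mathbb R\to[0,1]$ which is non-increasing on $[0,\infty)$, equals $1$ on $[-1,1]$ and is supported in $[-2,2]$.

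## 3. On mappings with zero Jacobian

Theorem 1.1 follows at once from the next statement.

**Theorem 3.1.** *Let $f\in W^{1,1}_{\rm loc}(\Omega,\mathbb R^n)$ be continuous, $Df\in BV_{\rm loc}$ and $J_f=0$ a.e. Then $f$ is constant on a non-degenerate arc.*

*Proof.* Let $m<n$ be the essential maximum of the rank of $Df$. After renumbering, the Jacobian of $F=(f_1,\dots,f_m,x_{m+1},\dots,x_n)$ is non-zero on a set of positive measure. Choose a Lebesgue point $x_0$ of $DF$ at which $A=DF(x_0)$ is invertible and $|D^2F|(B_r)=O(r^n)$, where $B_r=B(x_0,r)$.

Let $a_r$ be the affine mapping with linear part $A$ and with the same mean over $B_{2r}$ as $F$. Put $u_r=\chi(|x-x_0|/r)(F-a_r)$. By the Poincaré inequality,
$$|D^2u_r|(\mathbb R^n)\le C|D^2F|(B_{2r})+\frac Cr\int_{B_{2r}}|DF-A|\,dx=o(r^{n-1}).$$
Fix a small $\delta=\delta(A)>0$ and set $E_r=\{MDu_r>\delta\}$. Extend $u_r$ from the complement of $E_r$ to a $C\delta$-Lipschitz mapping $\tilde u_r$ of $\mathbb R^n$. Then $\Gamma=a_r+\tilde u_r$ is bi-Lipschitz, with a constant independent of $r$, and $\Gamma=F$ on $B_r\setminus E_r$.

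The set $\Gamma(B_r)$ contains an oriented cube $Q$ with edge $cr$. By Proposition 2.3(b), the projection of $\Gamma(E_r)$ along the $n$-th axis has measure $o(r^{n-1})$. Hence, for small $r$, the segments which cross $Q$ in this direction and miss $\Gamma(E_r)$ form a family of positive measure.

The mapping $h=f\circ\Gamma^{-1}$ is continuous and belongs to $W^{1,1}(Q)$. On $Q\setminus\Gamma(E_r)$ its first $m$ components are the first $m$ coordinates. Since ${\rm rank}\,Dh\le m$, we have $\partial_nh=0$ a.e. on this set. Thus $h$ is constant on almost all of the above segments. ∎

## 4. The Sard property on surfaces and the sign of the Jacobian

**Theorem 4.1.** *Let $n\ge2$ and $q>2$. The Jacobian of a homeomorphism $f\in W^{2,q}_{\rm loc}(\Omega)$ does not change sign.*

The proof rests on the following substitute for the inverse function theorem.

**Lemma 4.1.** *Let $F\in W^{2,q}_{\rm loc}(\Omega,\mathbb R^n)$, $q>1$, be continuous. There are countably many pairs $(\Gamma,\zeta)$ with the following properties.*

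* *$\Gamma$ is a bi-Lipschitz self-mapping of $\mathbb R^n$ such that $\Gamma,\Gamma^{-1}\in W^{2,q}_{\rm loc}$.*
* *$\zeta\ge0$ belongs to $W^{1,q}$, has compact support in $\Omega$, and is absolutely continuous on a.e. coordinate line.*
* *$F=\Gamma$ on $\{\zeta>0\}$.*
* *The sets $\{\zeta>0\}$ cover all Lebesgue points of $DF$ at which $DF$ is invertible.*

*Proof.* For a ball $B=B(c,r)$ with $2B\Subset\Omega$ and an invertible affine mapping $a$, put
$$u=\chi(|x-c|/r)(F-a),\qquad \delta=c_n/|Da^{-1}|,\qquad \zeta=(r-|x-c|)_+(\delta-MDu)_+ ,$$
where $c_n>0$ is small. Let $x_0$ be a Lebesgue point with invertible $DF(x_0)$. If $c=x_0$ and $a=a_r$ is as in Section 3, then $MDu(x_0)\to0$ as $r\to0$ by the Poincaré inequality. The inequality $\zeta(x_0)>0$ persists under small changes of $c,r,a$, so rational parameters suffice.

It remains to construct $\Gamma$. Let $d$ be a small multiple of the regularized distance to the closed set $Z=\{MDu\le\delta\}$. Thus $d\asymp{\rm dist}(\cdot,Z)$, $|\nabla d|\le1/2$ and $|D^2d|\le C/d$ off $Z$. With an even mollifier $\varphi$ supported in the unit ball, set
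$$\tilde u(x)=\int u(x+d(x)y)\varphi(y)\,dy .$$
Then $\tilde u=u$ on $Z$, and
$$D\tilde u=\int Du(x+d(x)y)\varphi(y)\,dy+b\otimes\nabla d,\qquad b=\int Du(x+d(x)y)\,y\,\varphi(y)\,dy .$$
The mappings $x\mapsto x+d(x)y$ are uniformly bi-Lipschitz, so both integrals belong to $W^{1,q}$. They are bounded by $C\delta$, as one sees from the value of $MDu$ at a nearest point of $Z$.

Since $\int y\varphi\,dy=0$, the Poincaré inequality gives $|b|\le Cd\cdot MD^2u$. Hence $b/d\in L^q$, and a cut-off near $Z$ shows that $b\otimes\nabla d\in W^{1,q}$. Therefore $\Gamma=a+\tilde u$ is bi-Lipschitz and belongs to $W^{2,q}_{\rm loc}$. The same is true of its inverse, because $D\Gamma^{-1}=(D\Gamma)^{-1}\circ\Gamma^{-1}$. ∎

*Proof of Theorem 4.1.* Let $0\le\zeta\in W^{1,q}_{\rm loc}$. A **sign on** $\zeta$ is a measurable function $s:\{\zeta>0\}\to\{\pm1\}$ such that $s\zeta\in W^{1,q}_{\rm loc}$. This notion is invariant under bi-Lipschitz changes of variables. Equivalently, on a.e. coordinate line, $s$ is a.e. constant on each component of $\{\zeta>0\}$.

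Let $\sigma_1\ge\dots\ge\sigma_n$ be the singular values of $Df$, and let $\sigma_0=1$. They belong to $W^{1,q}_{\rm loc}$, and $s={\rm sgn}\,J_f$ is a sign on $\sigma_n$. We extend it successively to a sign on $\sigma_{n-1},\dots,\sigma_0$. This proves the theorem, since a sign on $\sigma_0$ is constant.

Suppose that $s$ is already a sign on $\sigma=\sigma_{m+1}$. Let $F$ consist of $m$ components of $f$ followed by $n-m$ coordinate functions, and let $(\Gamma,\zeta)$ be a pair from Lemma 4.1. In Steps 1–3 we transfer $s,\sigma,\zeta$ by $\Gamma$ without changing notation, and put $h=f\circ\Gamma^{-1}$. Lines parallel to the $n$-th axis are called vertical.

*Step 1.* By Proposition 2.1, on a.e. two-dimensional coordinate plane the functions $\zeta$, $\sigma$, $s\sigma$, $Df\circ\Gamma^{-1}$ and $D\Gamma^{-1}$ are continuous and belong to $W^{1,q}_{\rm loc}$. This class is an algebra in the plane, so $h\in W^{2,q}_{\rm loc}$ there.

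On the relatively open subset $\{\zeta>0\}$ of such a plane, $m$ rows of $Dh$ are $e_1,\dots,e_m$. Consequently,
$$\partial_{m+1}h=\dots=\partial_nh=0\quad\text{at the points where }\zeta>0\text{ and }\sigma=0. \tag{4.1}$$
Since $h$ is injective, $\sigma$ does not vanish identically on any vertical segment in this subset.

*Step 2. On a.e. vertical line, $s\sigma$ does not change sign on any segment contained in $\{\zeta>0\}$.*

If $m=n-1$, all components of $h$ but one are constant on the segment. The remaining one is injective, and hence monotone. Its derivative is $\pm J_f/J_\Gamma$, and $J_\Gamma$ has constant sign.

If $m\le n-2$, enclose the segment in a rectangle $R\subset\{\zeta>0\}$ parallel to the last two axes. By (4.1) and Corollary 2.1, the set $R\cap\{\sigma>0\}$ is connected. The continuous function $s\sigma$ has one sign on it.

*Step 3.* For a.e. $x\in\{\zeta>0\}$, let $\tilde s(x)$ be the sign taken by $s\sigma$ on the vertical component of $\{\zeta>0\}$ through $x$. This function is measurable, being the limit of ${\rm sgn}\int_{-1/l}^{1/l}(s\sigma)(x+te_n)\,dt$ as $l\to\infty$.

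Consider a rectangle in $\{\zeta>0\}$, lying in a typical plane parallel to $e_i$ and $e_n$, $i<n$. By Step 2 and continuity, $s\sigma$ changes sign on none of its vertical segments. By Step 1, it vanishes identically on none of them. The segments on which it takes a positive value form an open family, and so do those on which it takes a negative value. Hence one of these families is empty. Thus $\tilde s$ is a sign on $\zeta$, and $\tilde s=s$ a.e. where both are defined.

*Step 4.* Return to the original variables. Let $\tilde s_1,\tilde s_2$ come from two pairs, possibly for different $F$. The function $\zeta'=|\tilde s_1-\tilde s_2|\min\{\zeta_1,\zeta_2\}$ belongs to $W^{1,q}$, and $\sigma\zeta'=0$ a.e. In the coordinates $\Gamma_1$, the set $\{\zeta'>0\}$ is open on a.e. vertical line, and hence empty there by Step 1. So $\tilde s_1=\tilde s_2$ a.e. on the overlap.

Almost every coordinate line meets $\Omega$ only in Lebesgue points of $Df$. On such a line, $\{\sigma_m>0\}$ is covered by $\{\sigma_{m+1}>0\}$ and the countably many sets $\{\zeta>0\}$. All these sets are open on a.e. line. Therefore $s$ and the functions $\tilde s$ together define a sign on $\sigma_m$. ∎

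The proof of Theorem 1.2(a) is completed by the argument of [HM], as suggested in [He2].

**Proposition 4.1.** *Let $n\ge3$ and $q\ge1$, and let either $2q>k$ or $n\le5$. Then the Jacobian of a homeomorphism $f\in W^{2,q}_{\rm loc}(\Omega)$ does not change sign.*

*Proof.* For a.e. $x_0$ with $J_f(x_0)\ne0$, the mappings $(f(x_0+rx)-c_r)/r$, with suitable constants $c_r$, converge in $W^{2,q}_{\rm loc}$ to $A=Df(x_0)$. Take two linked round spheres of dimensions $k$ and $n-1-k\le k$. By the Fubini theorem, a subsequence converges in $W^{2,q}$ on a common translate of these spheres. By the Sobolev embedding it converges there uniformly; recall that $W^{2,1}\subset C^0$ in dimensions $1$ and $2$.

A homeomorphism of a ball multiplies linking numbers by its degree, see [HM], while $A$ multiplies them by ${\rm sgn}\det A$. Hence ${\rm sgn}\,J_f(x_0)$ is the degree of $f$. ∎

## 5. On shrinking families

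From now on $q\ge1$ and $2q<k$. A **weight** is a continuous function $\omega\ge0$ on $\mathbb R^n$, and
$$\|v\|_\omega^q=\int\omega\,(|v|^q+|Dv|^q+|D^2v|^q)\,dx .$$
A set of mappings is **absorbed** by an open set $U$ if it is bounded in $W^{2,q}_{\rm loc}(\mathbb R^n)$ and all its members are supported in one closed set contained in $U$. A family $\mathcal F$ of diffeomorphisms of $\mathbb R^n$ **shrinks** $U$ if the following holds.

**(S1)** The inverses $\Phi^{-1}$, $\Phi\in\mathcal F$, are locally equi-Lipschitz. For every weight $\omega$ there is a weight $\omega'$ such that $\|v\circ\Phi\|_\omega\le\|v\|_{\omega'}$ for all $v$ and all $\Phi\in\mathcal F$.

**(S2)** For every weight $\omega$ and every set $\mathcal A$ absorbed by $U$, there is $\Phi\in\mathcal F$ such that $\|v\circ\Phi\|_\omega\le1$ for all $v\in\mathcal A$.

The point is that $\Phi$ may be selected after $\mathcal A$ is known, whereas the bounds in (S1) are available beforehand.

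**Lemma 5.1.** *Let $K$ be a locally finite union of simplices of dimension at most $n-k$. Let $w$ be smooth, $\omega$ a weight, and $\delta>0$ a continuous function. Then some family $\mathcal F$ shrinks a neighborhood of $K$ and satisfies $|\Phi-{\rm id}|\le\delta$ and $\|w\circ\Phi-w\|_\omega\le1$ for all $\Phi\in\mathcal F$.*

*Proof.* Let $\beta=\min\{1,k-2q\}$ and $0<\tau<1/4$. Define $\rho$ on $[0,1]$ by $\rho(0)=0$ and
$$\rho'(r)=\tau^{-1}\chi(r/\tau)+(1-\chi(r/\tau))r^{\beta-1}.$$
Since $1\le\rho(1)\le2+1/\beta$, we can extend $\rho$ smoothly so that $\rho(r)=r$ for $r\ge R=5+1/\beta$, with $\rho'$, $1/\rho'$ and $\rho''$ bounded on $[1,R]$ uniformly in $\tau$.

The diffeomorphism $\Upsilon(y)=\rho(|y|)y/|y|$ of $\mathbb R^k$ has a uniformly Lipschitz inverse. It equals $y/\tau$ for $|y|\le\tau$, and for $\tau\le|y|\le R$
$$|D^i\Upsilon|\le C|y|^{-i}\quad(i=1,2),\qquad J_\Upsilon\ge c|y|^{\beta-k}\ge c'|y|^{-2q}.$$

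Suppose first that $K$ is one simplex. It is contained in a smooth closed convex hypersurface $\Sigma$ of an $(n-k+1)$-plane, and $\Sigma$ can be taken arbitrarily near $K$. In tubular coordinates $(x,y)\in\Sigma\times\mathbb R^k$ put $\Phi_\tau(x,y)=(x,\mu\Upsilon(y/\mu))$, where $\mu>0$ is small. Let $U=\{|y|<\mu\}$. Then
$$\big(1+|D\Phi_\tau|^2+|D^2\Phi_\tau|\big)^q\le C_\mu J_{\Phi_\tau}. \tag{5.1}$$
On $\Phi_\tau^{-1}(U)$ this holds with $C_\mu\tau^{k-2q}$ in place of $C_\mu$. A change of variables gives (S1) and (S2). Moreover, $|D^i\Phi_\tau|\le C\mu|y|^{-i}$ for $|y|\le R\mu$, $i=1,2$. Hence $\|w\circ\Phi_\tau-w\|^q_\omega\le C\mu^{k-q}$ uniformly in $\tau$.

In general, enumerate the simplices $K_1,K_2,\dots$ and construct such mappings $\Phi_i$ with locally finite supports. Choose $\mu_1,\mu_2,\dots$ successively and leave the parameters $\tau_i$ free. Put $\Phi=\cdots\circ\Phi_2\circ\Phi_1$. For small $\mu_i$ this composition is locally finite and $|\Phi-{\rm id}|\le\delta$. It satisfies (S1), and the $i$-th term of the sum
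$$w\circ\Phi-w=\sum_i(w\circ\Phi_i-w)\circ\Phi_{i-1}\circ\dots\circ\Phi_1$$
can be made of norm at most $2^{-i}$.

Fix neighborhoods $U_i'\Subset U_i$ of $K_i$. We also require that the total displacement of the factors after $\Phi_i$ be less than $\frac12{\rm dist}(U_i',\partial U_i)$. Composition with these factors takes a set absorbed by $U_i'$ into a set absorbed by $U_i$, independent of their parameters. The latter is made arbitrarily small by the choice of $\tau_i$. A partition of unity now gives (S2) for $\bigcup U_i'$. ∎

**Lemma 5.2.** *Let families $\mathcal F_j$ shrinking sets $U_j$, $j\ge1$, be chosen successively, each with a sufficiently small displacement. For $\Phi_j\in\mathcal F_j$ put $\Phi^j=\Phi_j\circ\dots\circ\Phi_1$. Let $\omega$ be a weight.*

*(a) The mappings $\Phi^j$ converge uniformly to a homeomorphism $\Phi^\infty$ of $\mathbb R^n$.*

*(b) There is a weight $\omega_j$, depending only on $\omega,\mathcal F_1,\dots,\mathcal F_j$, such that $\|v\circ\Phi^j\|_\omega\le\|v\|_{\omega_j}$.*

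*(c) Given sets $\mathcal A_j$ absorbed by $U_j$, the $\Phi_j$ can be selected so that $\|v\circ\Phi^j\|_\omega\le8^{-j}$ for all $v\in\mathcal A_j$ and all $j$.*

*Proof.* By (S1), $(\Phi^j)^{-1}$ has local Lipschitz bounds which are known before $\mathcal F_{j+1}$ is chosen. So we can make the inverses converge locally uniformly too, which gives (a). Part (b) follows from (S1). Part (c) follows from (S2) with the weight $8^{jq}\omega_{j-1}$, where $\omega_0=\omega$. ∎

The next lemma is where the exponent $2$ enters the examples. Write $x=(z,t)\in\mathbb R^{n-1}\times\mathbb R$ and $H=\{t=0\}$. For $0<10\varrho<\varepsilon$ put
$$\lambda(s,t)=s+\varrho\sum_{v\in\varepsilon\mathbb Z}\lambda_0\Big(\frac{s-v}\varrho,\frac t\varrho\Big),\qquad\lambda_0(s,t)=-s\chi(s)\chi(t)e^{-t^2},$$
and $\Lambda(z,t)=(\lambda(z_1,t),\dots,\lambda(z_{n-1},t),t)$. Then $\partial_s\lambda>0$ for $t\ne0$, while $\lambda(s,0)=v$ for $|s-v|\le\varrho$. Let $\Omega_r=(-r,r)^n$. For smooth $w$, direct differentiation gives
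$$\|w\circ\Lambda-w\|^q_{W^{2,q}(\Omega_2)}\le C_w\,\varepsilon^{-1}\varrho^{2-q}. \tag{5.2}$$

**Lemma 5.3.** *Let $q<2$, let $B\subset H$ be compact and let $\varepsilon$ be small. There is a family $\mathcal F$ shrinking an open set $U$ such that:*

*(a) every $\Phi\in\mathcal F$ is the identity off the $C\varepsilon$-neighborhood of $B$, and $|\Phi-{\rm id}|\le C\varepsilon$;*

*(b) $U$ contains each point $(z,0)$ within distance $\varepsilon$ of $B$ for which at least $k-1$ coordinates $z_i$ satisfy ${\rm dist}(z_i,\varepsilon\mathbb Z)\ge\varrho/2$;*

*(c) $\|w\circ\Lambda\circ\Phi-w\|^q_{W^{2,q}(b)}\le C_w\varepsilon^{n-q}$ for every smooth $w$ and every ball $b\subset\Omega_3$ of radius $\varepsilon$.*

*The constants do not depend on $B,\varepsilon,\varrho,\Phi$.*

*Proof.* Rescale so that $\varepsilon=1$. Let $K$ be the set of points of $H$ with at least $k-1$ half-integer coordinates. It has dimension $n-k$ and is the union of the $\mathbb Z^{n-1}$-translates of finitely many small simplices.

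Perform the construction of Lemma 5.1, treating all translates of one simplex simultaneously, by translates of one mapping with disjoint supports. Keep only the factors whose simplices are within distance $10n$ of $B$. We obtain a family $\mathcal F'$ whose bounds in (S1) on unit balls depend only on $n$ and $q$, by (5.1). It shrinks a set $U'$ containing the $2n\sigma$-neighborhoods of the retained simplices, where $0<\sigma=\sigma(n,q)<1/4$.

Take a smooth non-decreasing function $\xi$ such that
$$\xi(s+1)=\xi(s)+1,\qquad\xi(s)=0\ \text{ for }|s|\le\tfrac12-\sigma,\qquad\xi(s)=s\ \text{ for }|s-\tfrac12|\le\tfrac\sigma2 .$$
Take also a smooth partition of unity $\gamma(s-v)$, $v\in\mathbb Z$, with $\gamma=1$ for $|s|\le\frac12-\frac\sigma4$. Put
$$\theta(x)=\Big(1-\frac\varrho2\Big)\sum_v\prod_{i=1}^n\gamma(x_i-v_i),\qquad\Theta_i(x)=x_i+\theta(x)\big(\xi(x_i)-x_i\big),$$
where the sum is over all $v\in\mathbb Z^n$ within distance $10n$ of $B$.

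Near any point and for each $i$, either $\Theta_i=x_i$ or $\partial_i\theta=0$. Hence $D\Theta$ is triangular after a permutation, with diagonal entries at least $1-\theta>0$. Since $\Theta$ is the identity off a compact set, it is a diffeomorphism. It maps $H$ onto $H$. The family $\mathcal F=\{\Theta\circ\Phi':\Phi'\in\mathcal F'\}$ shrinks $U=\Theta(U')$ and satisfies (a).

Let $\Theta(x)$ be a point described in (b). Then $\theta(x)=1-\varrho/2$. Any coordinate of $x$ at distance at least $\sigma$ from the half-integers is sent within $\varrho/4$ of an integer. So at least $k-1$ coordinates of $x$ are within $\sigma$ of half-integers, and $x\in U'$. This proves (b).

For (c), consider $\Xi=\Lambda\circ\Theta$. Clearly $|D\Xi|\le C$. We claim that
$$|D^2\Xi_i|\le C+C/r_i,\qquad r_i={\rm dist}\big((x_i,x_n),\mathbb Z\times\{0\}\big),\quad i<n. \tag{5.3}$$
After a translation, it suffices to consider points where $\vartheta=(\Theta_i,\Theta_n)$ satisfies $|\vartheta|\le3\varrho$. There $|x_i|,|x_n|\le1/2$ and
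$$|D^2\Xi_i|\le C(1+|D\vartheta|^2/\varrho).$$

For $l=i,n$ write $\Theta_l=x_la_l$, where $a_l=1-\theta+\theta\,\xi(x_l)/x_l\ge1-\theta$. The functions $a_l\ge0$ are bounded together with their second derivatives. Hence $|\nabla a_l|^2\le Ca_l$, and so $|\nabla\Theta_l|^2\le Ca_l$. If $|x_l|\le1/4$, then $a_l=1-\theta\le|\vartheta|/r_i$. Otherwise $a_l\le4|\vartheta|$. Thus $|D\vartheta|^2\le C\varrho/r_i$, which proves (5.3).

Since $q<2$, (5.3) bounds the $L^q$-norm of $D^2\Xi$ on unit balls. The rescaled mapping $w(\varepsilon x)/\varepsilon$, minus a constant, has bounded $C^2$-norm near the given ball. Its composition with $\Xi\circ\Phi'$ is therefore bounded in $W^{2,q}$ on that ball. Scaling back gives (c). ∎

## 6. Shears and approximation by homeomorphisms

The mappings $w$ and $g$ in the following theorem may have opposite orientations.

**Theorem 6.1.** *Let $Y\subset\mathbb R^n$ be a closed, possibly unbounded, polyhedron. Let $N\subset Y$ be closed, and let $Y'$ be open with $\overline{Y'}\subset{\rm int}\,Y$. Let $w$ and $g$ be diffeomorphisms of $\mathbb R^n$ such that $w-g$ is bounded on $Y$ and tends to $0$ at infinity on $N$. Let $\Pi:\mathbb R^n\to\mathbb R^n$ be smooth, and let $\omega$ be a weight supported in $Y'\cap{\rm int}\,N$.*

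*Then there is a homeomorphism $f$ of $\mathbb R^n$ such that $f-g\to0$ at infinity and*
$$\Pi\circ f\in W^{2,q}_{\rm loc}(Y'),\qquad\|\Pi\circ f-\Pi\circ w\|_\omega\le1 .$$

**Remark 6.1.** Take $g=\Pi={\rm id}$, let $w$ be a reflection, let $N=Y$ be a cube, and let $\omega$ be large on a ball. We obtain a sense-preserving homeomorphism in $W^{2,q}_{\rm loc}$ with $J_f<0$ on a set of positive measure. Thus for $2<q<k/2$ the constant sign in Theorem 4.1 need not be the topological one.

In this section compositions are written as products. **Fine** approximation means approximation within any prescribed positive continuous function. Composition and inversion of homeomorphisms of $\mathbb R^n$ are continuous in the corresponding topology. We need two lemmas.

**Lemma 6.1.** *Let $L$ be a locally finite complex of dimension at most $k-1$. Let $\alpha,\beta:L\to\mathbb R^n$ be proper, injective and locally Lipschitz, with $|\alpha-\beta|\le R$, $R\ge1$. Then there is a homeomorphism $F$ of $\mathbb R^n$ such that $F\alpha=\beta$ and*
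$$|F(p)-p|\le C_n\sup\{|\alpha(x)-\beta(x)|:\ |\alpha(x)-p|\le C_nR\}. \tag{6.1}$$
*It can be finely approximated by diffeomorphisms. If $\alpha=\beta$ near a closed set $L_0\subset L$, these can be taken equal to the identity near $\alpha(L_0)$.*

*Proof.* For almost every system of linear coordinates, all the mappings
$$(\beta_1,\dots,\beta_{i-1},\alpha_{i+1},\dots,\alpha_n):L\to\mathbb R^{n-1}$$
are injective. Indeed, each pair $x\ne x'$ excludes a subspace of codimension $n-1$ in the space of such systems, and the pairs depend on $2k-2<n-1$ parameters.

Choose such coordinates close to the standard ones, and change one coordinate at a time. We may thus assume that $\beta=\alpha+\gamma e_i$, $|\gamma|\le2R$, and that the projection $\pi$ along $e_i$ is injective on $\alpha(L)$.

Take a smooth partition of unity $\{\varphi_\nu\}$ with supports of diameter at most $CR$ and $\sum|\nabla\varphi_\nu|\le1/(4R)$. By the Tietze theorem there are continuous functions $h_\nu$ such that $h_\nu\pi\alpha=\gamma$ on the compact set $\alpha^{-1}({\rm supp}\,\varphi_\nu)$, and $|h_\nu|$ does not exceed the maximum of $|\gamma|$ there. We can take $h_\nu=0$ near $\pi(\alpha(L_0)\cap{\rm supp}\,\varphi_\nu)$. Put
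$$F(p)=p+\sum_\nu\varphi_\nu(p)h_\nu(\pi p)\,e_i .$$
Then $\partial_iF_i\ge1/2$, so $F$ is the required homeomorphism. Smoothing the $h_\nu$ gives the diffeomorphisms. ∎

Given a triangulation of $\mathbb R^n$, its **dual skeleton** $K$ is the subcomplex of the barycentric subdivision spanned by the barycenters of the simplices of dimension at least $k$. It has dimension $n-k$.

**Lemma 6.2.** *Let $V$ be a neighborhood of $K$, and let a number $\delta_\Delta>0$ be given for each simplex $\Delta$. There is a diffeomorphism $\Psi$ which preserves every $\Delta$ and maps $\Delta\setminus V$ into the $\delta_\Delta$-neighborhood of the $(k-1)$-skeleton of $\Delta$.*

*Proof.* Let $u$ be affine on the simplices of the subdivision, equal to $0$ at the vertices of $K$ and to $1$ at the others. If $0<u(x)<1$, the open simplex of the subdivision containing $x$ has an edge vector $e$ along which $u$ increases by $1$. Near $x$ the constant field $e$ is tangent to all simplices, and $\partial_eu=1$.

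A sum of such fields with smooth non-negative coefficients gives a smooth field which is tangent to all simplices and along which $u$ strictly increases in $\{0<u<1\}$. On each compact simplex its flow has the required property for all large times. Multiply the field by a sufficiently large smooth function and take the time-one mapping. ∎

*Proof of Theorem 6.1.* Call homeomorphisms $a,b$ **$\delta$-close** if $|a-b|\le\delta$, $|a^{-1}-b^{-1}|\le\delta$ and $a-b\to0$ at infinity. For a bounded continuous $\eta>0$, call a homeomorphism $F$ an **$\eta$-push** if
$$|F(p)-p|\le C_n\sup\{\eta(p'):\ |p'-p|\le C_n\max(1,\sup\eta)\}.$$

We construct diffeomorphisms $w_j$, $P_j$, $Q_j$, $g_j=P_jQ_j$, closed sets $N_j\subset Y$ and functions $\eta_j$ such that:

1. $|P_j^{-1}w_j-Q_j|<\eta_j\circ Q_j$ on $N_j$;
2. $w_j-g$ is bounded on $Y$, and $g_j-g\to0$ at infinity;
3. if $j\ge1$, then $P_jFQ_j$ is $2^{-j}$-close to $g_j$ for each $\eta_j$-push $F$, and $|w_j-g_j|\le2^{-j}$ on $N_j$.

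Start with $w_0=w$, $P_0={\rm id}$, $Q_0=g$, $N_0=N$ and a function $\eta_0$ tending to $0$ at infinity. Suppose that stage $j$ is complete, and write $P,Q$ for $P_j,Q_j$.

*Step 1.* Take a smooth cut-off $\varphi$ which equals $1$ on a closed neighborhood $O$ of $N_j$ and is supported where the inequality in property 1 holds. Then $v=P\circ(Q+\varphi\cdot(P^{-1}w_j-Q))$ satisfies
$$v=w_j\ \text{ on }O,\qquad|P^{-1}v-Q|<\eta_j\circ Q\ \text{ on }\mathbb R^n. \tag{6.2}$$

Triangulate $\mathbb R^n$ with $Y$ as a subcomplex, so finely that the simplices meeting $N_j$ lie in ${\rm int}\,O$. We also require that the images of the simplices under ${\rm id}$, $w_j$, $g_j$ and $g_j^{-1}w_j$ have diameters less than $2^{-j-4}$ and tending to $0$ at infinity. Let $L$ be the $(k-1)$-skeleton of $Y$, and let $L_0$ be its part lying in the simplices which meet $N_j$.

Add to $v$ the term $\zeta(x)(Ax+b)$, where $\zeta$ is smooth, sufficiently small, and vanishes exactly on $O$. This preserves (6.2). For almost all small $(A,b)$ the new $v$ is injective on $L$, by the dimension count used in Lemma 6.1.

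By Lemma 6.1 there is an $\eta_j$-push $F$ such that $PFQ=v$ on $L$. In particular, $v-w_j$ is bounded on $L$. By the same lemma there is a homeomorphism $E$ of bounded displacement such that $Ew_j=v$ on $L$.

*Step 2.* Choose $\eta_{j+1}\le1$ so small that $P\tilde FF'Q$ is $2^{-j-4}$-close to $PFQ$ for every $\eta_{j+1}$-push $F'$ and every sufficiently fine approximation $\tilde F$ of $F$.

Since $Ew_j=PFQ$ on $L$, we can approximate $E,F$ by diffeomorphisms $\tilde E,\tilde F$ so that $\tilde E={\rm id}$ near $w_j(L_0)$ and
$$|(P\tilde F)^{-1}\tilde Ew_j-Q|<\eta_{j+1}\circ Q,\qquad|\tilde Ew_j-P\tilde FQ|<2^{-j-2} \tag{6.3}$$
in a neighborhood of $L$.

*Step 3.* Fix once and for all a smooth $\chi_*$ which equals $1$ near $\overline{Y'}$ and is supported in $Y$. Put $u_j=\chi_*\cdot(\Pi\circ w_j)$. Lemma 5.1 gives a family $\mathcal F_{j+1}$, of arbitrarily small displacement, which shrinks a neighborhood $U_{j+1}$ of the dual skeleton $K$. By Lemma 5.2(b) we may require that
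$$\|(u_j\Phi_{j+1}-u_j)\Phi^j\|_{\omega+1}\le8^{-j-1} \tag{6.4}$$
for all selections; here $\Phi^0={\rm id}$. Take a neighborhood $V_{j+1}$ of $K$ with closure in $U_{j+1}$, and put $N_{j+1}=Y\setminus V_{j+1}$.

*Step 4.* Take $\Psi$ from Lemma 6.2 so that (6.3) holds on $\Psi(N_{j+1})$ and $\tilde Ew_j=w_j$ on $\Psi(N_j\cap N_{j+1})$. Put $\Psi'=w_j\Psi w_j^{-1}$ and
$$w_{j+1}=\Psi'^{-1}\tilde Ew_j\Psi,\qquad P_{j+1}=\Psi'^{-1}P\tilde F,\qquad Q_{j+1}=Q\Psi .$$
Then
$$w_{j+1}=w_j\quad\text{on }N_j\cap N_{j+1}. \tag{6.5}$$

The displacements of $\Psi$ and $\Psi'$ are less than $2^{-j-4}$ and vanish at infinity. The same is true of the differences $g_j\Psi-g_j$ and $g_j^{-1}\Psi'-g_j^{-1}$. Together with Step 2, this gives properties 1–3 for $j+1$. It also shows that $g_{j+1}$ is $2^{1-j}$-close to $g_j$ for $j\ge1$. Hence $g_j$ converges uniformly to a homeomorphism $g_\infty$, and $g_\infty-g\to0$ at infinity.

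*Step 5.* For $j\ge1$, let $\chi_j$ be smooth, equal to $1$ on $V_j$ and supported in $U_j$. Let $\chi_0$ equal $1$ off $N$ and vanish near ${\rm supp}\,\omega$. Each $\chi_j$ is fixed before $\mathcal F_{j+1}$. Write
$$u_{j+1}-u_j=a_j+b_j,\qquad a_j=\chi_j\cdot(u_{j+1}-u_j).$$
By (6.5), $b_j$ is supported in $\overline{V_{j+1}}$. If the displacements are small enough, the set $\{a_j\Phi:\Phi\in\mathcal F_{j+1}\}$ is absorbed by $U_j$ for $j\ge1$, and the smooth mapping $a_0\Phi_1$ vanishes near ${\rm supp}\,\omega$. Now
$$u_{j+1}\Phi^{j+1}-u_j\Phi^j=(u_j\Phi_{j+1}-u_j)\Phi^j+(a_j\Phi_{j+1})\Phi^j+b_j\Phi^{j+1}.$$

Apply Lemma 5.2(c) with the weight $\omega+1$, where $\mathcal A_j$ consists of $\chi_j$, $b_{j-1}$ and all $a_j\Phi$, $\Phi\in\mathcal F_{j+1}$. By (6.4), $u_j\Phi^j$ converges in $W^{2,q}_{\rm loc}$ to some $u$ with $\|u-u_0\|_\omega\le3/7$.

Since $\chi_j\in\mathcal A_j$, the set $(\Phi^j)^{-1}(V_j)$ has measure at most $8^{-j}$. The displacements may be taken so small that $\chi_*=1$ on all $\Phi^j(Y')$ and $g\Phi^\infty-g\to0$ at infinity. Then for a.e. $x\in Y'$ we have $\Phi^j(x)\in N_j$ for all large $j$. By property 3, $u=\Pi g_\infty\Phi^\infty$ a.e. in $Y'$. Thus $f=g_\infty\Phi^\infty$ is the required homeomorphism. ∎

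## 7. Some examples

**Theorem 7.1.** *Let $n\ge6$ and $1\le q<q_n$. There is a homeomorphism $f\in W^{2,q}(\Omega_1,\mathbb R^n)$ whose Jacobian changes sign.*

This is Theorem 1.2(b). It also gives a negative answer to Open problem 6 of [He2] for these $n$ and $q$.

**Corollary 7.1.** *This homeomorphism is not a limit of diffeomorphisms, or of piecewise affine homeomorphisms, even in $W^{1,1}_{\rm loc}$.*

Indeed, a subsequence of their Jacobians, each of constant sign, would converge to $J_f$ a.e.

The construction starts from a mapping of the form $(x,y,t)\mapsto(x,ty,t)$. Its Jacobian changes sign across $H$, but it collapses lines in $H$. We cut these lines by walls of codimension two in $\mathbb R^n$, at a cost of order $\varepsilon^{2-q}$, and then apply Theorem 6.1 on both sides of $H$.

*Proof of Theorem 7.1.* Let $I=[-4,4]$. Choose linear coordinates $(\pi,\ell):\mathbb R^{n-1}\to\mathbb R^{n-2}\times\mathbb R$ such that $\ker\pi$ is spanned by a vector whose coordinates have pairwise irrational ratios. Then $\pi$ is injective on the set of points with at most $k-2$ irrational coordinates. Indeed, the difference of two such points has at least two rational coordinates.

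*Step 1. The data.* At stage $j$ we shall have the following objects.

* A smooth function $\psi_j(s,t)$ with $\sup|\psi_j-s|<1$ and $\partial_s\psi_j>0$ for $t\ne0$. We put $A_j(z,t)=(\psi_j(z_i,t))_{i<n}$.
* A finite union $E_j\subset I$ of closed intervals, near which $\psi_j(\cdot,0)$ is locally constant and rational. Let $Z_j$ be the set of points of $I^{n-1}\times\{0\}$ with at most $k-2$ coordinates $z_i$ outside $E_j$. Let $G_j$ be the closure of $(I^{n-1}\times\{0\})\setminus Z_j$.
* A smooth function $h_j(x,t)$, independent of $t$ for small $|t|$, and a continuous function $\kappa_j(x)$, both bounded uniformly in $j$, such that the mappings
$$w_j=\big(\pi A_j,\ h_j(\pi A_j,t)+t\,\ell A_j,\ t\big),\qquad g_j=\big(\pi A_j,\ \ell A_j+\kappa_j(\pi A_j),\ t\big)$$
agree on $Z_j$.
* For $j\ge1$, a family $\mathcal F_j$ shrinking a set $U_j$, and open sets $V_j,V_j'$ with $G_j\subset V_j\Subset V_j'\Subset U_j$.

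Begin with $\psi_0=s$, $E_0=\emptyset$, $h_0=\kappa_0=0$ and $t_0=1/8$. At the end of stage $j\ge1$ choose $0<t_j<t_{j-1}/2$ so small that
$$|w_j-g_j|\le2^{-j}\quad\text{on }(I^{n-1}\times[-t_j,t_j])\setminus V_j, \tag{7.1}$$
$$\big|\Omega_1\cap(\Phi^j)^{-1}\{|t|\le t_j\}\big|\le2^{-j}\quad\text{for all selections.} \tag{7.2}$$
This is possible by continuity and (S1).

The displacements of the families are taken so small that Lemma 5.2 applies and their sum is less than $1/4$. Their sum after stage $j$ is to be less than $\frac12{\rm dist}(V'_j,\partial U_j)$. In particular,
$$\|v\circ\Phi^j\|_{W^{2,q}(\Omega_1)}\le C_j\|v\|_{W^{2,q}(\Omega_2)}, \tag{7.3}$$
with $C_j$ known at stage $j$.

*Step 2. The passage from $j$ to $j+1$.* Take a finite set $S\subset I$ of irrational numbers which meets every open interval of length $2^{-j}$ in $I$. Let $W$ be the set of points of $I^{n-1}\times\{0\}$ with some coordinate in $S$.

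Choose a small rational $\varepsilon$, and then a much smaller $\varrho$. Apply Lemma 5.3 to $B=G_j\cup W$ to obtain $\mathcal F_{j+1}$ and $U_{j+1}$. Put
$$E_{j+1}=\{s\in E_j:{\rm dist}(s,S)\ge\varrho\}\cup\{s\in I:{\rm dist}(s,\varepsilon\mathbb Z)\le\varrho/2\}.$$
For small $\varrho$ this set misses $S$. Every point of $G_{j+1}$ is within distance $\varrho$ of $B$ and satisfies the condition in Lemma 5.3(b). So $G_{j+1}\subset U_{j+1}$, and we choose $V_{j+1}$ and $V'_{j+1}$.

For small $\varrho$ the function $\psi_j(\lambda(s,0),0)$ is locally constant near $E_{j+1}$. Put
$$\psi_{j+1}(s,t)=\psi_j(\lambda(s,t),t)+\chi(t/\varepsilon)e(s).$$
Here $e$ is smooth, non-decreasing, locally constant near $E_{j+1}$, and $e'>0$ on $S$. Its finitely many values on $E_{j+1}$ are adjusted so that $\psi_{j+1}(\cdot,0)$ is rational there. Its $C^2$-norm may be arbitrarily small. Note that
$$\psi_{j+1}(b,0)-\psi_{j+1}(a,0)\ge m_j>0\quad\text{for }a,b\in I,\ b-a\ge2^{-j}. \tag{7.4}$$
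The quantity $\sup|\psi_{j+1}-\psi_j|$ is as small as we please. We require that all later changes of $\psi$ add up to less than $m_j/3$.

The projection $\pi$ is injective on the compact set $X=A_{j+1}(Z_{j+1})$. If $\psi_{j+1}$ is close enough to $\psi_j$, then on $X_0=A_{j+1}(Z_j\cap Z_{j+1})$ we have
$$|h_j(\pi p,0)-\ell p-\kappa_j(\pi p)|<2^{-j}.$$
By extension, smoothing and a cut-off, there is a smooth $h^*$ which equals $h_j(\cdot,0)$ near $\pi X_0$ and satisfies the same inequality on all of $X$. By the Tietze theorem there is $\kappa_{j+1}$ with $|\kappa_{j+1}-\kappa_j|\le2^{-j}$ and $h^*(\pi p)=\ell p+\kappa_{j+1}(\pi p)$ on $X$. For a small $\delta>0$ put
$$h_{j+1}(x,t)=(1-\chi(t/\delta))h_j(x,t)+\chi(t/\delta)h^*(x).$$
Then $w_{j+1}=g_{j+1}$ on $Z_{j+1}$. Since $|\kappa_j|\le2$ and $X\subset[-5,5]^{n-1}$, a uniform bound for $h_j$ can be kept.

For small $\delta$, the replacement of $h_j$ by $h_{j+1}$ affects the mapping on $I^{n-1}\times\mathbb R$ only in a compact subset of $V_j\cup V_{j+1}$, $j\ge1$. Hence we may assume that
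$$|w_{j+1}-w_j|\le2^{-j}\quad\text{on }(I^{n-1}\times\mathbb R)\setminus(V_j\cup V_{j+1}). \tag{7.5}$$
We may also assume that $\psi_{j+1}=\psi_j$ and $h_{j+1}=h_j$ for $|t|\ge t_j$, and that all members of $\mathcal F_{j+1}$ are the identity there.

*Step 3. The cost of this passage.* Let $j\ge1$, and let $\varphi_j$ be a cut-off which equals $1$ on $V_j$ and is supported in $V_j'$. For small $\varepsilon$ the $C\varepsilon$-neighborhood of $G_j$ lies in $V_j$. The $C\varepsilon$-neighborhood of $W$ is covered by $C_S\varepsilon^{2-n}$ balls of radius $\varepsilon$. By Lemma 5.3(c) and (5.2), for all $\Phi\in\mathcal F_{j+1}$,
$$\|(1-\varphi_j)(w_j\circ\Lambda\circ\Phi-w_j)\|^q_{W^{2,q}(\Omega_2)}\le C'_j\big(\varepsilon^{2-q}+\varepsilon^{-1}\varrho^{2-q}\big),$$
where $C_j'$ does not depend on $\varepsilon$ and $\varrho$.

The difference $w_{j+1}-w_j\circ\Lambda$ consists of two terms. The term due to $e$ is arbitrarily small after composition with $\Phi$, by (S1), because $e$ is chosen after $\mathcal F_{j+1}$. The term due to $h^*$ is split by $\varphi_j$ into parts supported in $V'_j$ and in $V_{j+1}$. Consequently, on $\Omega_2$,
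$$w_{j+1}\circ\Phi-w_j=c_{j,\Phi}+a_{j,\Phi}+b_j\circ\Phi. \tag{7.6}$$
Here $\|c_{j,\Phi}\|_{W^{2,q}(\Omega_2)}\le2^{-j}/C_j$, the set $\{a_{j,\Phi}:\Phi\in\mathcal F_{j+1}\}$ is absorbed by $U_j$, and $b_j$ is smooth and compactly supported in $U_{j+1}$.

*Step 4. The limit mappings.* Off $H$ the sequences $\psi_j$ and $w_j$ stabilize locally. The limit $w$ is a diffeomorphism of each open half-space onto itself. The sequences $\psi_j$, $A_j$, $\kappa_j$ converge uniformly to some $\psi$, $A$, $\kappa$. By (7.4), $\psi(\cdot,0)$ is strictly increasing on $I$.

Let $\kappa(x,t)$ be the mollification of $\kappa$ at scale $|t|$, and put
$$g=\big(\pi A,\ \ell A+\kappa(\pi A,t),\ t\big).$$
This mapping is continuous, is injective on $I^{n-1}\times\mathbb R$, and is a diffeomorphism of each open half-space.

The compact sets $T_j=\overline{V_j}\cap\{t_{j+1}\le|t|\le t_{j-1}\}$, $j\ge1$, form a locally finite family in $\mathbb R^n\setminus H$. Let $T$ be their union. Since $w=w_{j+1}$ for $|t|\ge t_{j+1}$, (7.1) and (7.5) give
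$$w-g\to0\quad\text{as }t\to0\text{ in }(I^{n-1}\times\mathbb R)\setminus(T\cup H). \tag{7.7}$$

*Step 5. The homeomorphism.* Take a locally finite smooth partition of unity on $\mathbb R^n\setminus H$ with compact supports. It consists of functions $\chi_j$, $j\ge1$, supported in $V_j'$, and of functions $\chi_l'$ whose supports miss $T$. Let $\chi_*$ equal $1$ on $\Omega_2$ and be supported in $\Omega_3$.

Identify each open half-space with $\mathbb R^n$ by $(z,t)\mapsto(z,-\log|t|)$, in both the source and the target. Let $\Pi$ be the inverse identification. Let $Y$ and $Y'$ be the parts of $\overline{\Omega_4}$ and $\Omega_3$ in the half-space. Let $N$ be the intersection of $Y$ with a closed neighborhood of $\{|t|\ge1/4\}\cup\bigcup{\rm supp}\,\chi'_l$ which misses $T$. By (7.7), Theorem 6.1 applies.

We obtain homeomorphisms of the two half-spaces which approach $g$ as $t\to0$. Together with $g|_H$ they form a continuous injection $F:\Omega_3\to\mathbb R^n$ of the class $W^{2,q}_{\rm loc}(\Omega_3\setminus H)$.

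By the choice of the weight, the norms of the functions $v'_l=\chi_*\chi'_l\cdot(F-w)$ can be made smaller than any prescribed positive numbers. We also make $DF$ close to $Dw$ in $L^q(\Omega_1\cap\{|t|>1/2\})$. There $w=w_0$ and $J_w=ct$, $c\ne0$. Hence $J_F$ changes sign on this set.

*Step 6. Selection of the $\Phi_j$.* If $v$ has compact support off $H$, then $v\circ\Phi_i=v$ for all large $i$. So $v\circ\Phi^\infty=v\circ\Phi^i$, where $i$ depends only on the support. By (7.3), we may therefore assume in Step 5 that
$$\sum_l\|v'_l\circ\Phi^\infty\|_{W^{2,q}(\Omega_1)}\le1$$
for all selections.

For $v_j=\chi_*\chi_j\cdot(F-w)$ and a suitable $i=i(j)>j$ we have
$$v_j\circ\Phi^\infty=(v_j\circ\Phi_i\circ\dots\circ\Phi_{j+1})\circ\Phi^j .$$
As $\Phi_{j+1},\dots,\Phi_i$ vary, the mappings in parentheses form a set absorbed by $U_j$. Let $\mathcal A_j$ consist of them, of all $a_{j,\Phi}$ and, if $j\ge2$, of $b_{j-1}$. Select the $\Phi_j$ by Lemma 5.2(c) with $\omega=1$.

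By (7.6), $w_j\circ\Phi^j$ converges in $W^{2,q}(\Omega_1)$. By (7.2), for a.e. $x\in\Omega_1$ the sequence $\Phi^j(x)$ is eventually constant and lies off $H$. Hence the limit is $w\circ\Phi^\infty$, and a.e. in $\Omega_1$
$$F\circ\Phi^\infty=w\circ\Phi^\infty+\sum_jv_j\circ\Phi^\infty+\sum_lv'_l\circ\Phi^\infty .$$
Both series converge in $W^{2,q}(\Omega_1)$. Thus the homeomorphism $f=F\circ\Phi^\infty$ belongs to $W^{2,q}(\Omega_1)$. It coincides with $F$ for $|t|>1/2$, so its Jacobian changes sign. ∎
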